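# The optimal waiting time for curve shortening flow with radial ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sobnack and Topping proved that a curve shortening flow whose radial ends meet at angle $\beta$ becomes a graph after a time of order $1/\beta$. We show that the correct order is $1/\sqrt\beta$. We find the exact leading constant, with an additive error that is uniform in $\beta$. We also prove a pointwise form of their Harnack inequality, valid from an optimal time that does not depend on $\beta$.

## 1. Setting and results

Identify $\mathbb R^2$ with $\mathbb C$, fix $\beta\in(0,\pi]$, and put $\alpha=\pi-\beta$. A *flow* is a curve shortening flow $(\gamma_t)_{t\ge0}$ in the class of [ST]. It is embedded, uniformly proper and smooth down to $t=0$. Outside a compact arc, $\gamma_0$ comes in along the ray $e^{i\beta}\mathbb R_+$ and leaves along $\mathbb R_+$. Every smooth embedded initial curve of this form generates such a flow, by work of Polden, Huisken and Chou–Zhu (see [ST, §1]).

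Let $s$ be arclength, $\gamma_s=e^{i\psi}$ and $\kappa=\psi_s$. We normalise $\psi\to0$ at the outgoing end, so that $\psi\to-\alpha$ at the incoming end. For $v\le w$, the support function, swept area and Harnack quantity are
$$D=\langle\gamma,i\gamma_s\rangle,\qquad \mathcal A(v,w,t)=\tfrac12\int_v^wD\,ds,\qquad \mathcal H=\mathcal A-t\,[\psi(w,t)-\psi(v,t)].$$
We call $\gamma_t$ *graphical* if it is an entire graph over the line perpendicular to the bisector $e^{i\beta/2}\mathbb R_+$.

### Previously known results

Suppose $\mathcal A_-\le\mathcal A(\cdot,\cdot,0)\le\mathcal A_+$, and write $\Delta=\mathcal A_+-\mathcal A_-$. Sobnack and Topping [ST, Theorems 1.7, 1.8, 1.5] proved the following.

* The Harnack inequality $\mathcal A_-\le\mathcal H\le\mathcal A_+$ holds.
* The swept area satisfies $\mathcal A_-\le\mathcal A\le\mathcal A_++\alpha t$.
* For $t>2\Delta/\beta$, the curve is graphical with slope at most $\tan(\alpha/2+\Delta/t)$. It is also a polar graph over the angles $(\Delta/t,\ \beta-\Delta/t)$.

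Their higher regularity estimates start at the same time $2\Delta/\beta$. The caloric function behind $\mathcal H$ goes back to Neves [N]. The delay "area$/\pi$" was discovered, in graphical settings, in [ST1]. I know of no later improvement of the results above, although I could not search the literature.

### New results

Throughout, we assume
$$-B\le\mathcal A(v,w,0)\le M\quad(v\le w),\qquad 0\le B\le M,\quad M>0.\tag{1}$$
One may take $B=-\mathcal A_-$ and $M=\max\{\mathcal A_+,-\mathcal A_-\}\le\Delta$.

**Theorem 1.** For $t>2M/\pi$ put
$$N=\max\Big\{1,\ \frac{\pi-M/t}{\beta}-\frac{2\pi\log2}{\pi-M/t}\Big\},\qquad 
E=\min\Big\{\frac Mt,\ \frac M{Nt}+\frac{B}{\sqrt{2\pi(N-1)\,t\,(t-2M)}}\Big\},$$
where the second entry of $E$ is omitted unless $N>1$ and $t>2M$. Then:

(a) $-\alpha-E\le\psi\le E$.

(b) Each line $e^{i\vartheta}\mathbb R$ with $\frac M{Nt}<\vartheta<\beta-\frac M{Nt}$ meets $\gamma_t$ exactly once.

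(c) We have $E<\beta/2$, and $\gamma_t$ is graphical with slope at most $\tan(\alpha/2+E)$, as soon as
$$\boxed{\,t>\min\Big\{\frac{2M}{\beta},\ \ \frac{\sqrt2}{\pi}\frac{B}{\sqrt\beta}+3M\Big\}.}$$

This contains [ST, Theorem 1.5] for every $\beta$, and improves its time by an unbounded factor as $\beta\to0$. When $B=0$, for example for polar graphs, the waiting time is at most $3M$ for every $\beta$.

Let $T^*(\beta,B,M)$ be the least time after which every flow satisfying (1) is graphical.

**Theorem 2 (optimality).** There is a universal constant $C$ such that
$$\max\Big\{\frac M\pi,\ \frac{\sqrt2}{\pi}\frac B{\sqrt\beta}-CB\Big\}\le T^*(\beta,B,M)\le\frac{\sqrt2}{\pi}\frac B{\sqrt\beta}+3M .$$
In particular $T^*\asymp M+B/\sqrt\beta$ uniformly in all three parameters, and the constant $\sqrt2/\pi$ is sharp.

The main tool is a Gaussian sharpening of the bound $\mathcal A\ge\mathcal A_-$.

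**Theorem 3.** Let $\beta\le\pi/2$ and $t>2M$, and let $\ell$ be the length of $\gamma_t$ between $v$ and $w$. Then
$$\mathcal A(v,w,t)\ge-B\operatorname{erf}\Big(\frac{\ell}{4\sqrt{t-2M}}\Big),\qquad\text{and hence}\qquad D\ge-\frac{B}{\sqrt{\pi(t-2M)}}.$$

Finally, we bound the arclength derivative $D/2-t\kappa$ of the Harnack quantity.

**Theorem 4 (pointwise Harnack inequality).** For every $\beta\in(0,\pi]$ and $t>M/\pi$,
$$\Big|\kappa-\frac D{2t}\Big|\le\frac{24\,M\sqrt{|\gamma|^2+2t}}{t^2\,\big(1-\frac M{\pi t}\big)^3}.$$
The time $M/\pi$ is optimal for every $\beta$: if $0<t<M/\pi$, no estimate $|\kappa|\le C(\beta,M,t)(1+|\gamma|)$ holds.

## 2. Facts quoted from [ST]

Parametrise the flow so that $\partial_t\gamma=\gamma_{ss}$, and put $\Box=\partial_t-\partial_s^2$. We use the following facts from [ST, §1, Theorem 1.7, Lemmas 2.1, 3.1, A.1].

* On compact time intervals, the ends remain graphs over the two rays. The graph functions and all their derivatives decay exponentially.
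* $\Box\psi=0$. The function $h=\mathcal H(-\infty,\cdot,t)+\text{const}$ satisfies $\Box h=0$ and has time-independent limits at both ends.
* $h(w,t)-h(v,t)\ge-B$ for $v\le w$.

The initial oscillation of $h$ is at most $M$. By the maximum principle, we can choose the constant so that $|h|\le M/2$ for all time. When proving upper bounds we may enlarge $M$ slightly and then pass to the limit, so we assume
$$\sup|h|<M/2 .$$
The function $\lambda=h+t\psi$ satisfies
$$\lambda_s=D/2,\qquad\Box\lambda=\psi.\tag{2}$$

Reflecting in the bisector and reversing the orientation preserves (1) and exchanges the ends. We refer to this as *symmetry*.

## 3. The shape of the curve at a fixed time

The first idea is to read the Harnack inequality as an ordinary differential equation with a bounded error. Fix $t>2M/\pi$ and put $\mu=M/(2t)<\pi/4$. Define
$$\phi=\lambda/t,\qquad\eta=\psi-\phi=-h/t,\qquad\text{so that}\quad\sup|\eta|<\mu .$$
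Where $\gamma\neq0$, write $\gamma=re^{i\theta}$ and set
$$\chi=\psi-\theta,\qquad\omega=\phi-\theta=\chi-\eta,\qquad V=1+\frac{r^2}{2t}.$$
Since $D=-r\sin\chi$, we have
$$r_s=\cos\chi,\quad\theta_s=\frac{\sin\chi}r,\quad\phi_s=-\frac{r\sin\chi}{2t},\quad\omega_s=-V\theta_s=-\frac Vr\sin(\omega+\eta).\tag{3}$$

**Lemma 5.** The curve $\gamma_t$ consists of three consecutive pieces $I,J,O$ with the following properties.

(i) On the outgoing arc $O$, with $\theta\to0$ at infinity,
$$|\chi|<2\mu,\qquad|\theta|\le2\mu/V,\qquad|\phi|\le\mu .$$
On the incoming arc $I$, with $\theta\to\beta$ at infinity,
$$|\chi+\pi|<2\mu,\qquad|\theta-\beta|\le2\mu/V,\qquad|\phi+\alpha|\le\mu .$$

(ii) One of three cases occurs, where $\theta$ is continued from $O$:

* *Clockwise:* $\sin\chi<0$ on $\bar J$, and $\omega$ increases along $J$ from $-\pi+\mu$ to $-\mu$.
* *Anticlockwise:* $\sin\chi>0$ on $\bar J$, and $\omega$ decreases along $J$ from $\pi-\mu$ to $\mu$.
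* *Degenerate:* $J$ is the single point $0$.

If $\alpha>2\mu$, the clockwise case occurs.

(iii) $V\ge N$ everywhere.

*Proof.* Let $O$ be the set where $\gamma\ne0$ and $\omega\in[-\mu,\mu]$ modulo $2\pi$. It contains all large $s$. On $O$ we have $|\chi|<2\mu<\pi/2$ modulo $2\pi$, so $r_s>0$. By (3), $\omega_s>0$ when $\omega=-\mu$, and $\omega_s<0$ when $\omega=\mu$. So the curve cannot leave $O$ as $s$ increases, and $O$ is a terminal interval.

In the same way, the set $I$ where $\gamma\ne0$ and $\omega+\pi\in[-\mu,\mu]$ modulo $2\pi$ is an initial interval. On it $r_s<0$. Let $J$ be the remainder of the curve.

On $O$, the function $1/V$ decreases to $0$. Integrating $d\theta=-d\omega/V$ by parts gives
$$\theta=\frac{\bar\omega-\omega}{V},\qquad\phi=\frac1V\,\bar\omega+\Big(1-\frac1V\Big)\omega,\tag{4}$$
where $\bar\omega(s)=V(s)\int_s^\infty\omega\,d(-1/V)$. This is an average of values of $\omega$, so it lies in $[-\mu,\mu]$. That proves (i) on $O$, and symmetry gives (i) on $I$.

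If $\gamma(s_0)=0$, then modulo $2\pi$ we have $\chi\to0$ as $s\downarrow s_0$ and $\chi\to\pi$ as $s\uparrow s_0$. Hence $O=(s_0,\infty)$ and $I=(-\infty,s_0)$, which is the degenerate case.

Otherwise $J=(s_-,s_+)$, and on $\bar J$ the angle $\omega$ is at distance at least $\mu$ from $\pi\mathbb Z$. So $\sin\chi\ne0$ there, and (3) gives one of the first two cases. If $\alpha>2\mu$, then (i) shows that $\phi$ must strictly increase across $J$. This forces the clockwise case, and (ii) is proved.

For (iii) we may assume $N>1$. Then $\pi-2\mu>\beta$, so we are in the clockwise case. Parametrise $J$ by $\xi=\omega+\pi/2\in(-a,a)$, where $a=\pi/2-\mu$. By (4), $\theta(s_+)\ge0$, and by symmetry $\theta(s_-)\le\beta$. Together with (3), this gives
$$\int_{-a}^a\frac{d\xi}V\le\beta,\qquad\frac{dV}{d\xi}=2\Big(1-\frac1V\Big)\tan(\xi+\eta).$$
The global minimum $V_0$ of $V$ is attained in $J$, at some $\xi_0$ with $|\xi_0|<\mu$. Integrating from $\xi_0$,
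$$V\le V_0+2\log\sec(\xi+\mu)\quad(\xi\ge\xi_0),\qquad V\le V_0+2\log\sec(\xi-\mu)\quad(\xi\le\xi_0).$$
Since $\int_0^{\pi/2}\log\sec=\frac\pi2\log2$, the Cauchy–Schwarz inequality yields
$$(2a)^2\le\int_{-a}^a\frac{d\xi}V\int_{-a}^aV\,d\xi\le\beta\,(2aV_0+2\pi\log2).$$
As $2a=\pi-M/t$, this is (iii). ∎

## 4. Proof of Theorem 3

We double the variables, following Kruzhkov [K] and Andrews–Clutterbuck [AC]. The key point is that the forcing term $\psi$ in (2) has a favourable sign at the contact points.

Let $\beta\le\pi/2$ and $t>2M/\pi$. Then $\alpha>2\mu$, so the clockwise case holds. Parametrise $O$ by $r\in[r_+(t),\infty)$. The endpoint $r_+(t)>0$ depends smoothly on $t$, because $\omega_s>0$ there.

Write $\lambda=F(r,t)$ on $O$. Using $\Box r=-\sin^2\chi/r$ together with (2) and (3), we get
$$F_r=-\frac r2\tan\chi,\qquad\theta_r=-\frac{2F_r}{r^2},\qquad F_t=\cos^2\!\chi\;F_{rr}+\frac{\sin^2\chi}{r}F_r+\psi.\tag{5}$$
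We have $F_r>0$ at $r_+$. As $r\to\infty$, $F_r$ decays exponentially, locally uniformly in $t$.

**Lemma 6.** Fix $t$, and let $\Phi$ be smooth and concave on $[0,\infty)$ with $\Phi'>0$. Suppose that
$$Z(r_1,r_2)=F(r_2)-F(r_1)+\Phi(r_2-r_1),\qquad r_+\le r_1\le r_2,$$
attains its minimum at a point with $r_1<r_2$. Put $P=\Phi'(r_2-r_1)$, and use subscripts for values at $r_1$ and $r_2$. Then
$$r_1>r_+,\qquad F_r(r_1)=F_r(r_2)=-P,\qquad\chi_1>\chi_2>0,\qquad\psi_2\ge\psi_1 .$$

*Proof.* At $r_1=r_+$ we would have $\partial_{r_1}Z<0$, so the minimum is interior. Hence $F_r(r_i)=-P$ and $\tan\chi_i=2P/r_i$. This gives the first three claims.

For $r\in[r_1,r_2]$, minimality and concavity give
$$F(r_1)-F(r)\ge\Phi(r_2-r_1)-\Phi(r_2-r)\ge P(r-r_1).$$
So $f(r)=F(r_1)-F(r)-P(r-r_1)$ is nonnegative and vanishes at $r_1$. By (5),
$$\theta_2-\theta_1=\int_{r_1}^{r_2}\frac{2(P+f')}{r^2}\,dr=\frac{2P}{r_1}-\frac{2P}{r_2}+\frac{2f(r_2)}{r_2^2}+\int_{r_1}^{r_2}\frac{4f}{r^3}\,dr .$$
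Therefore $\theta_2-\theta_1\ge\tan\chi_1-\tan\chi_2\ge\chi_1-\chi_2$. Since $\psi=\theta+\chi$, the last claim follows. ∎

First apply the lemma with $\Phi(d)=\varepsilon d$. If $\inf Z<0$, the infimum is attained at a point with $r_1<r_2$. At that point
$$F(r_2)-F(r_1)=h_2-h_1+t(\psi_2-\psi_1)\ge-B.$$
So $Z\ge-B$ everywhere. Letting $\varepsilon\to0$ gives
$$F(r_2,t)-F(r_1,t)\ge-B\qquad(r_+\le r_1\le r_2).\tag{6}$$

Next, observe that
$$\frac{2M}\pi+\int_{2M/\pi}^\infty\sin^2\frac M\tau\,d\tau=M\int_0^\pi\frac{\sin x}x\,dx<2M .$$
We can therefore fix $t_0\in(2M/\pi,2M)$ such that $\sigma(t)=\int_{t_0}^t\cos^2(M/\tau)\,d\tau$ exceeds $t-2M$ for all $t\ge t_0$. For $t>t_0$, define $Z$ using
$$\Phi(d,t)=B\operatorname{erf}\Big(\frac d{4\sqrt{\sigma(t)}}\Big)+\varepsilon(d+t).$$
This function satisfies $\Phi_t-4\cos^2(M/t)\,\Phi''=\varepsilon$.

We claim that $Z>0$. This holds for $t$ close to $t_0$: use the bound on $F_r$ when $r_2-r_1$ is small, and (6) otherwise. It also holds on the diagonal and, on bounded time intervals, for all sufficiently large $r_2$.

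If the claim fails, $Z$ therefore has a first zero, and Lemma 6 applies there. At that point $Z_t\le0$. The second derivative test in the direction $(-\cos\chi_1,\cos\chi_2)$ gives
$$\cos^2\!\chi_2\,F_{rr}(r_2)-\cos^2\!\chi_1\,F_{rr}(r_1)\ge-(\cos\chi_1+\cos\chi_2)^2\Phi''\ge-4\cos^2(M/t)\,\Phi''.$$
By (5) and Lemma 6,
$$Z_t\ge\varepsilon+P\Big(\frac{\sin^2\chi_1}{r_1}-\frac{\sin^2\chi_2}{r_2}\Big)+(\psi_2-\psi_1)>0,$$
a contradiction.

Letting $\varepsilon\to0$, we obtain for $t>2M$
$$F(r_2,t)-F(r_1,t)\ge-B\operatorname{erf}\Big(\frac{r_2-r_1}{4\sqrt{t-2M}}\Big).\tag{7}$$
Dividing by $r_2-r_1$ and letting $r_2\downarrow r_1$ gives
$$r\tan\chi\le\frac B{\sqrt{\pi(t-2M)}}\quad\text{on }O.\tag{8}$$

Since $r_s\le1$ and $\lambda$ increases on $J$, inequality (7) proves Theorem 3 for $v,w\in J\cup O$. Symmetry covers $v,w\in I\cup J$. If $v\in I$ and $w\in O$, then Lemma 5(i) gives $\mathcal A\ge\alpha t-M>0$. The bound on $D$ follows by letting $w\downarrow v$. ∎

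## 5. Proof of Theorem 1

**(a)** The function $\phi$ is monotone on $J$. So Lemma 5(i) gives $-\alpha-\mu\le\phi\le\mu$ everywhere, and hence
$$-\alpha-M/t\le\psi\le M/t.$$

Now let $N>1$ and $t>2M$. Then $\beta<\pi/(1+2\log2)<\pi/2$, so the clockwise case holds and (8) applies. We bound $\psi$ on each piece.

* On $I$, we have $\psi\le-\alpha+2\mu<0$.
* On $J$, we have $\psi\le\phi(s_+)+\mu=\theta(s_+)\le M/(Nt)$.
* On $O$, we have $\theta\le M/(Nt)$ and $r^2\ge2t(N-1)$. Then (8) gives
$$\psi=\theta+\chi\le\frac M{Nt}+\frac B{\sqrt{2\pi(N-1)t(t-2M)}}.$$

Thus $\psi\le E$. The lower bound follows by symmetry.

**(b)** By Lemma 5(i) and (iii), the line misses $I$ and $O$. This settles the degenerate case.

In the other two cases $\theta$ is strictly monotone on $J$ and ends within $M/(Nt)$ of $0$. It starts within $M/(Nt)$ of $\beta$ in the clockwise case, and of $\beta-2\pi$ in the anticlockwise case. So it takes exactly one value in $\vartheta+\pi\mathbb Z$, namely $\vartheta$ or $\vartheta-\pi$ respectively.

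**(c)** By (a), $|\psi+\alpha/2|\le\alpha/2+E$. It therefore suffices to show $E<\beta/2$. This is clear if $t>2M/\beta$.

In the remaining case we have $\beta<2/3$ and
$$b+3m<1,\qquad\text{where}\quad m=\frac Mt,\quad b=\frac{\sqrt2\,B}{\pi\sqrt\beta\;t}.$$
Since $2\pi\log2/(\pi-\frac13)<1.56$, we get
$$\beta N\ge\pi-m-1.56\beta>1.76,\qquad\beta(N-1)\ge\pi(1-z),\qquad z:=\frac{m+2.56\beta}\pi<0.65 .$$
Consequently
$$\frac{2E}\beta\le1.14\,m+\frac b{\sqrt{(1-z)(1-2m)}}.$$

From $B\le M$ we have $b\beta\le0.37m$. Together with $b<1$, this gives $bz\le0.62m$. By convexity, $(1-z)^{-1/2}\le1+1.07z$ on $[0,0.65]$. Hence
$$b(1-z)^{-1/2}\le b+0.67m\le1-2.33m .$$
It follows that
$$\frac{2E}\beta\le1.14\,m+\sqrt{1-2.33\,m}\le1+1.14\,m-1.165\,m<1.\qquad∎$$

## 6. Proof of the estimate in Theorem 4

We use a weight in the spirit of the interior curvature estimate of Ecker–Huisken [EH], built from $h$ instead of the slope.

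Put $q=h_s=D/2-t\kappa$ and $S=|\gamma|^2+2t$. Then $\Box S=0$. The identity $\partial_t\partial_s=\partial_s\partial_t+\kappa^2\partial_s$ gives $\Box q=\kappa^2q$.

Fix $t_1>M/\pi$ and set
$$\varepsilon=1-\frac M{\pi t_1},\qquad t_0=\Big(1-\frac\varepsilon4\Big)t_1,\qquad k=\Big(1-\frac\varepsilon4\Big)\frac\pi M .$$
On $[t_0,t_1]$ we have $\cos(kh)\ge\varepsilon/4$ and $1/(kt)\le1-\varepsilon/2$. Consider
$$Z=\frac{|q|}{\cos(kh)\sqrt S}\sqrt{\frac{t-t_0}{t_1-t_0}},$$
which vanishes at $t=t_0$ and at spatial infinity.

Put $j=S_s/(2S)$. At a positive maximum of $Z$ we have $q_s/q=j-kq\tan(kh)$, and
$$\begin{aligned}0\le\Box\log Z&=\kappa^2+\frac{q_s^2}{q^2}-k^2q^2\sec^2(kh)-2j^2+\frac1{2(t-t_0)}\\&=\kappa^2-k^2q^2-2jkq\tan(kh)-j^2+\frac1{2(t-t_0)}.\end{aligned}$$
Let $Q=k|q|$ and $a=\sqrt S/(2t)$. Then $|j|\le(2t)^{-1/2}\le a$ and $|\kappa|\le(1-\varepsilon/2)Q+a$. Substituting,
$$\frac\varepsilon2Q^2\le\frac{10}\varepsilon\,Qa+\frac{2t_1}{t-t_0}\,a^2 .$$
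So $Y=\frac Qa\sqrt{\frac{t-t_0}{t_1-t_0}}$ satisfies $\varepsilon^2Y^2\le20Y+16$, which forces $Y\le21/\varepsilon^2$. Therefore
$$\max Z=\frac Y{2kt\cos(kh)}\le\frac{42}{\varepsilon^3kt_0}\le\frac{24M}{\varepsilon^3t_1}.$$
Evaluating $Z$ at time $t_1$ gives the estimate. ∎

## 7. Optimality

The upper bound in Theorem 2 is Theorem 1(c). Two examples give the lower bounds. Along a graph $y(x)$, the element of swept area is $\frac12(y-xy')\,dx$.

### 7.1. A tilted spike: the time $M/\pi$

This adapts the spike example of [ST1]. Fix $0<t<M/\pi$. Rotate coordinates so that the positive $y$-axis points into the open wedge between the rays, but not along the bisector. The rays then form the graph of a convex piecewise linear function $g$.

Let $g_\varepsilon$ be smooth, convex and equal to $g$ outside $[-\varepsilon,\varepsilon]$. Let $f\ge0$ be smooth and supported in $[-\varepsilon,\varepsilon]$, with $xf'\le0$ and $\int(g_\varepsilon-g+f)=M$. For $c\in[0,1]$ put $y_0=g_\varepsilon+cf$. Then $y_0-xy_0'\ge0$, and the total swept area is $\int(y_0-g)\le M$. So (1) holds with $B=0$.

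By the maximum principle for $\psi$, the flow stays a graph in these coordinates. It solves $y_t=(\arctan y_x)_x$. Let $H(c)=\max_{|x|\le1}y(x,t)$.

By the comparison principle, $H$ is continuous in $c$. Comparison with a shrinking circle bounds $H(0)$ independently of $\varepsilon$. Since $\frac d{dt}\int_{-\varepsilon}^\varepsilon y\,dx\ge-\pi$ and $\pi t<M$, we have $H(1)\to\infty$ as $\varepsilon\to0$. So for any large $K$ we can choose $\varepsilon\le e^{-K}$ and $c$ with $H(c)=K$.

The two Angenent ovals
$$\sin(|x|-\varepsilon)=2e^{\tau-K/2}\cosh(y-K),\qquad0<|x|-\varepsilon<\pi,$$
move by curve shortening flow in the time variable $\tau$. For large $K$ they start above the graph, so they stay above it. Hence $y(x,t)<K-1$ for $d\le|x|\le1$, where $d=C(t)e^{-K/2}$.

So the graph has a horizontal tangent at height $K$, and it drops by more than $1$ within horizontal distance $2d$ on both sides. For large $K$ this has two consequences.

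* Slopes above $1/(2d)$ and below $-1/(2d)$ both occur. The bisector has a fixed finite slope, so some line parallel to it meets $\gamma_t$ twice. Thus $T^*\ge M/\pi$.
* We have $\kappa=(\sin\arctan y_x)_x$. Between the top and the nearest point with $|y_x|=1$, there is therefore a point with $|\kappa|\ge1/(2\sqrt2\,d)$ and $|\gamma|\le K+2$. So $|\kappa|/(1+|\gamma|)$ is unbounded as $K\to\infty$.

This completes the proof of Theorem 4.

### 7.2. A distant step: the constant $\sqrt2/\pi$

By scaling, take $B=1$. After enlarging the constant in Theorem 2, it suffices to treat small $\beta$. We return to the coordinates of §1, and $C$ denotes universal constants. Set
$$T=\frac{\sqrt2}{\pi\sqrt\beta},\quad n=\frac\pi\beta,\quad\rho(t)=\sqrt{2n(t+1)},\quad R=(1+\sqrt\beta)\rho(T),\quad\delta=\frac2{R^2}.$$
Then
$$R\asymp\beta^{-3/4},\qquad R\sqrt{\pi T}=\frac2\beta\big(1+O(\sqrt\beta)\big).\tag{9}$$

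Fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $(-\infty,-1]$ and $\zeta=0$ on $[0,\infty)$. Put $w_0(x)=-\delta x\,\zeta(x-R)$ for $x\in\mathbb R$.

The curve $\gamma_0$ comes in along $e^{i\beta}\mathbb R_+$. It turns onto the ray $y=-\delta x$ by a convex rounding of the corner inside the unit disc, and then follows the graph of $w_0$.

The rounding sweeps positive area, at most $1$ in total. Along the graph, the swept area element is $\frac12\delta x^2\zeta'(x-R)\,dx\le0$, with total at least $-1$. So $|\mathcal A(\cdot,\cdot,0)|\le1$, and (1) holds.

**Step 1: $\gamma_t$ misses the part of the bisector where $r\ge\rho(t)$.**

On the wedge $0\le\theta\le\beta$, let $u=\operatorname{Im}z^n=r^n\sin n\theta$. We claim that $u<\rho^n$ on the part of $\gamma_t$ in the wedge. This holds initially, on the sides of the wedge, and near infinity by exponential decay.

At a first contact we have $r\ge\rho$. Also $u_s=0$, so $z^{n-1}\gamma_s$ is real. Hence
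$$\Box u=-\operatorname{Im}\big(n(n-1)z^{n-2}\gamma_s^2\big)=\frac{n(n-1)u}{r^2}<n^2\rho^{n-2}=(\rho^n)'.$$
This is impossible at a first contact. Since $u=r^n$ on the bisector, Step 1 follows.

**Step 2: barriers.**

Let $w(\cdot,t)$ be the convolution of $w_0$ with the heat kernel. Then $w\ge-2/R$ and $|w_x|,|w_{xx}|\le C/R$, and $w\to0$ as $x\to+\infty$.

Put $k=\rho'(T)=n/\rho(T)\ge1$ and $X(t)=\rho(T)+k(t-T)$. By concavity, $X(t)\ge\rho(t)$. For $0\le t\le T$ define
$$y^-=w-\varepsilon(1+t),\qquad y^+=w+\varepsilon(1+t)+e^{-k(x-X(t))},\qquad\varepsilon=C_1R^{-3}.$$
The exponential term solves the heat equation, so
$$y^\pm_t-\frac{y^\pm_{xx}}{1+(y^\pm_x)^2}=\pm\varepsilon+\frac{(y_x^\pm)^2\,y^\pm_{xx}}{1+(y^\pm_x)^2}.\tag{10}$$

For a large universal $C_1$, the right side is negative for $y^-$. It is also positive for $y^+$. Indeed, wherever $y^+_{xx}<0$ we have $k^2e^{-k(x-X)}\le|w_{xx}|$, and so $|y_x^+|,|y^+_{xx}|\le C/R$ there.

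The sets
$$K_t^-=\{y\le y^-\},\qquad K_t^+=\{x\ge X(t),\ \ y^+\le y\le x\tan(\beta/2)\}$$
are disjoint from the curve at $t=0$. We rule out each possible location of a first contact.

* It cannot occur at infinity, by the asymptotics of the ends.
* It cannot occur on the bisector side of $K_t^+$, by Step 1.
* $K_t^+$ has no points with $x=X(t)$, because there $y^+\ge1-2/R>X\tan(\beta/2)$.
* It cannot be a tangency with the graph of $y^\pm$, by the strict signs in (10).

So both sets stay disjoint from $\gamma_t$ for $t\le T$. Each point of $K_t^+$ is joined within $K_t^+$ to the far part of the bisector. Hence $K_t^+$ lies on that side of $\gamma_t$, and $K_t^-$ lies on the other side.

**Step 3: the overhang.**

Let $t\in[T/2,T]$. We have $w_0'=-\delta\zeta-\delta x\zeta'$, and $-\zeta'(\cdot-R)$ is a probability density on $[R-1,R]$. Therefore
$$w_x(x,t)\ge\delta(R-1)\frac{e^{-1/t}}{\sqrt{4\pi t}}-\delta\qquad(R\le x\le R+1).$$
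The remaining errors satisfy
$$\delta=O(\beta^{3/2}),\qquad\varepsilon(1+T)=O(\beta^{7/4}),\qquad e^{-k(R-X(t))}\le e^{-\pi/\sqrt\beta}.$$
Using (9), we conclude that
$$y^-(R+1,t)-y^+(R,t)\ge\frac\beta2\sqrt{T/t}-C\beta^{3/2}.$$

Take $t=T-C_0$, so that $\sqrt{T/t}\ge1+C_0\sqrt\beta$. For a large universal $C_0$ and all small $\beta$, the right side exceeds $\tan(\beta/2)$.

Since $w_0\le\delta|x|$, we have $y^+(R,t)\le C/R<R\tan(\beta/2)$. So the point $p=(R,y^+(R,t))$ lies in $K_t^+$, while $p+(1,\tan(\beta/2))$ lies in $K_t^-$.

The half-line from $p$ in the direction of the bisector therefore crosses $\gamma_t$. It must cross again, because far out it lies on the same side of $\gamma_t$ as $p$. So $\gamma_t$ is not graphical at time $T-C_0$. This completes the proof of Theorem 2. ∎
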